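\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{klemma}{Key Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathsf H}
\newcommand{\lk}{\operatorname{lk}}

\title{Helicities of all orders on overlapping domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Komendarczyk constructed the third order helicity of volume preserving vector fields on three disjoint, pairwise unlinked handlebodies. We remove the conditions on the domains and the restriction to order three. For $n$ fields on arbitrary compact invariant sets, which may overlap or coincide, the asymptotic Milnor $\mu_{1\dots n}$-invariant of orbits exists as soon as the lower order invariants grow with an exponent below $n/(n-1)$. For $n=3$ this exponent is optimal. In order three we also compute the mean asymptotics assuming only that the mutual field line helicities vanish. The answer is a triple product integral corrected by three Green--Kubo terms.
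\end{abstract}

\maketitle

\section{Introduction}

In \cite{K1,K2} Komendarczyk defined the third order helicity $\HH_{123}$ of three volume preserving vector fields as the average asymptotic Milnor invariant of their orbits. The main theorem of \cite{K2} says that $\HH_{123}$ exists, equals an explicit integral, and is a deformation invariant when the fields live on disjoint handlebodies in $\R^3$ whose cycles are pairwise unlinked. Solid tori had been treated by Laurence and Stredulinsky \cite{LS}. The condition on the domains forces all linking numbers of closed up orbits to vanish, so that $\bar\mu_{123}$ is an integer. As pointed out in \cite{K2}, the question whether the domains may overlap is part of Problem 7.18 of Arnold and Khesin \cite[p.~176]{AK}, who ask for a hierarchy of helicities, each defined when the previous ones vanish; see also \cite{KMS}.

We construct helicities of every order $n$ with no condition on the domains. Closed up orbits are regarded as string links, whose Milnor invariants are always integers. Theorem \ref{th:main} shows that the $n$-th order helicity exists and is invariant whenever the lower order invariants grow slowly enough. For $n=3$ the linking numbers, which can have size $T^2$ at time $T$, may be as large as $T^{3/2-\varepsilon}$, and the exponent $3/2$ cannot be reached. The existence and invariance statements of \cite{K2} are the case in which these numbers are zero (Corollary \ref{cor:unlinked}). Theorem \ref{th:main2} gives an integral formula in order three under a still weaker hypothesis.

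Massey product integrals for disjoint flux tubes go back to \cite{Berger,EB}, among others. The closest earlier work on overlapping supports is that of Hornig and Mayer \cite{HM}. They show that $\int A_1\wedge A_2\wedge A_3$ is an invariant if the potentials satisfy $d(A_i\wedge A_j)=0$ and a boundary condition, but they do not obtain it as an asymptotic invariant of orbits. Finite type invariants of degree $d$ have asymptotic values at the scale $T^{2d}$, and for ergodic fields these are multiples of powers of the ordinary helicity \cite{BM,KV}. Komendarczyk and Voli\'c \cite{KV} ask about limits at lower scales; ours are at the scale $T^{d+1}$. A different programme, based on invariants that behave well under cabling, is due to Akhmet'ev \cite{Akh}; see Melikhov \cite{Mel} for its present state. The uniqueness theorem for helicity \cite{EPT} concerns functionals that are regular on the space of all fields, and does not apply here. The Arnold--Khesin problem also asks for energy bounds, and we do not address that part of it.

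Section \ref{sec:2} states the results. Section \ref{sec:3} derives them from a Key Lemma on products of loops and a moment estimate, both proved in Section \ref{sec:4}. The appendix contains the example showing optimality.

\section{Statement of results}\label{sec:2}

Fix $n\ge2$. For $i=1,\dots,n$ let $B_i$ be a smooth compactly supported vector field on $\R^3$ with flow $\Phi^i$, let $\nu_i$ be a smooth positive volume form, and let $\T_i$ be a compact invariant set of $B_i$ on which $\mathcal L_{B_i}\nu_i=0$. We write $B$ for this collection of data. The sets $\T_i$ may intersect or be equal. The product $\T=\prod\T_i$ carries the measure $\nu=\prod\nu_i$, which is preserved by the $\R^n$-action $\Phi_t=\prod\Phi^i_{t_i}$.

Let $\xi_1,\xi_2,\xi_3$ be coordinates on $\R^3$. Choose $L$ so that all $\T_i$ lie in $\{\xi_1>-L\}$, and put
\[
p_i=(-L,i,0),\qquad V_i=\{\xi_1\le -L,\ \xi_2=i\}.
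\]
A \emph{based link} is an $n$-tuple $\gamma$ of piecewise smooth loops $\gamma_i$ based at $p_i$ such that the sets $\gamma_i\cup V_i$ are pairwise disjoint. A component may intersect itself. Cutting $\gamma_i$ at $p_i$ and leading both ends to infinity along $V_i$ gives a string link. Hence every sequence $J$ of at least two distinct indices gives an integer $\mu_J(\gamma)$, which depends only on the components listed in $J$ and is invariant under homotopy through based links \cite{Mil54,HL}. We have $\mu_{ij}=\lk(\gamma_i,\gamma_j)$. In general $\mu_J$ represents the residue class $\bar\mu_J$ of the closed link \cite{Mil57}, and equals the integer $\bar\mu_J$ when all shorter invariants vanish. The size of the lower order invariants is measured by
\[
N(\gamma)=\max_{2\le |J|\le n-1}|\mu_J(\gamma)|^{1/(|J|-1)}\qquad(N=0\text{ if }n=2).
\]

\begin{definition}\label{def:short}
A \emph{system of short paths} $\sigma$ consists of Borel families of paths $\sigma_i(x)$ from $p_i$ to $x\in\T_i$ with the following properties.
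\begin{itemize}
\item[(a)] Uniformly in $x$, the path $\sigma_i(x)$ is made of a bounded number of arcs $[0,1]\to\R^3$ with bounded derivatives of each order, and stays at a positive distance from $V_j$ for $j\ne i$.
\item[(b)] There are pairwise disjoint compact sets $Z_i\ni p_i$ such that the arc length measure of $\sigma_i(x)$, integrated against $d\nu_i(x)$, has a locally bounded density on $\R^3\setminus Z_i$.
\end{itemize}
Two systems are \emph{compatible} if they have the same base points and admit the same sets $Z_i$.
\end{definition}

Straight segments form such a system, with $Z_i=\{p_i\}$ and density $O(|\xi-p_i|^{-2})$. This \emph{straight system} is compatible with every system having the same base points. The closed up orbits are the loops
\[
\gamma_i(x_i,T)=\sigma_i(x_i)\cdot\{\Phi^i_tx_i\}_{0\le t\le T}\cdot\sigma_i(\Phi^i_Tx_i)^{-1}.
\]
For each $T$ they form a based link $\gamma(x,T)$ for almost every $x\in\T$ (Lemma \ref{lem:moments}).

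\begin{definition}
Let $\Omega\subset\T$ be a $\Phi$-invariant Borel set. We call $B$ \emph{slowly linked} on $\Omega$ if for some $\kappa<n/(n-1)$ and some constant $c$
\begin{equation}\label{eq:slow}
\|N(\gamma(\cdot,T))\|_{L^{n-1}(\Omega)}\le c\,T^{\kappa}\qquad\text{for }T=1,2,4,8,\dots
\end{equation}
\end{definition}

Condition \eqref{eq:slow} says that all lower order helicities vanish, at a definite rate. For $n=3$ it asks that the linking numbers be $O(T^\kappa)$ in $L^2$ for some $\kappa<3/2$.

\begin{theorem}\label{th:main}
Suppose that $B$ is slowly linked on $\Omega$.
\begin{itemize}
\item[$(i)$] The limit
\[
\bar m_B(x)=\lim_{T\to\infty}T^{-n}\mu_{12\dots n}(\gamma(x,T))
\]
exists in $L^1(\Omega)$, and almost everywhere along integer $T$. It is $\Phi$-invariant.
\item[$(ii)$] Neither the hypothesis nor $\bar m_B$ depends on $L$ or on the short paths. If $g$ is an orientation preserving diffeomorphism of $\R^3$, then $g_*B=\{(g_*B_i,g_*\nu_i,g\T_i)\}$ is slowly linked on $g\Omega$, and $\bar m_{g_*B}\circ g=\bar m_B$. In particular the \emph{$n$-th order helicity}
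\[
\HH_{12\dots n}(B;\Omega)=\int_\Omega\bar m_B\,d\nu
\]
is invariant under $g$.
\end{itemize}
Moreover, the exponent is optimal in order three:
\begin{itemize}
\item[$(iii)$] For $n=3$ there is a $B$ which satisfies \eqref{eq:slow} with $\Omega=\T$ and $\kappa=3/2$, and for which $T^{-3}\mu_{123}(\gamma(\cdot,T))$ has no limit in $L^1(\T)$.
\end{itemize}
\end{theorem}

For $n=2$ the hypothesis is empty, and we recover the existence of Arnold's asymptotic linking number \cite{Arn,Vogel}. To relate the theorem to \cite{K2}, let $\beta_i$ be the $2$-form equal to $\iota_{B_i}\nu_i$ on $\T_i$ and to zero elsewhere. It is bounded, and closed as a distribution.

\begin{corollary}\label{cor:unlinked}
Let the $\T_i$ be disjoint smooth handlebodies. Suppose that for all loops $\gamma_i\subset\T_i$ the $\bar\mu$-invariants with at most $n-1$ indices, all distinct, vanish. Then $B$ is slowly linked on $\T$. If orbits are closed up inside the $\T_i$ by any paths of bounded length, then $T^{-n}\bar\mu_{12\dots n}\to\bar m_B$ almost everywhere along all real $T$. Finally, $\HH_{12\dots n}(B;\T)$ is a multilinear function of the flux classes $[\beta_i]\in H^2(\T_i,\partial\T_i)\cong H_1(\T_i;\R)$.
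\end{corollary}

For $n=3$ this is the setting of \cite{K2}, so our $\HH_{123}$ extends the invariant defined there. For solid tori the multilinearity is the known behaviour of $\bar\mu$ under satellites; see \cite{Mel}.

\begin{remark}
By $(ii)$, the essential union of all sets $\Omega$ on which $B$ is slowly linked is intrinsic to $B$, and $\bar m_B$ is defined on it. One may take $n$ copies of a single field. The distribution of $\bar m_B$ is then an invariant of that field, defined without selecting any subdomains. By Corollary \ref{cor:unlinked}, it is nontrivial for $n=3$ if the field has Borromean flux tubes with nonzero fluxes.
\end{remark}

We turn to the integral formula. A \emph{potential} of $B_j$ is a bounded, compactly supported Borel $1$-form $A_j$ with $dA_j=\beta_j$. To obtain one, take the Biot--Savart potential, which is exact outside a ball, and subtract the differential of a cut-off primitive. For bounded $1$-forms $a,b$ put
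\[
K^T_i(a,b)=\int_0^T\Bigl(1-\frac tT\Bigr)\int_{\T_i}a(B_i)\cdot\bigl(b(B_i)\circ\Phi^i_t\bigr)\,d\nu_i\,dt .
\]
This is the Ces\`aro mean of the time integral of a correlation function, that is, a Green--Kubo term.

\begin{theorem}\label{th:main2}
Let $n=3$ and use the straight system. Suppose that for all $i\neq j$
\begin{equation}\label{eq:flh}
\lim_{T\to\infty}\frac1T\int_0^TA_j(B_i)(\Phi^i_tx)\,dt=0\qquad\text{for almost every }x\in\T_i,
\end{equation}
and set
\[
\mathcal J_T=K_3^T(A_1,A_2)+K_1^T(A_2,A_3)-K_2^T(A_1,A_3)-\int_{\R^3}A_1\wedge A_2\wedge A_3 .
\]
Then, as $T\to\infty$,
\begin{equation}\label{eq:formula}
\frac1{T^3}\int_\T\mu_{123}(\gamma(x,T))\,d\nu(x)=\mathcal J_T+o(1).
\end{equation}
Thus the mean asymptotic $\mu_{123}$-invariant exists if and only if $\mathcal J_T$ converges. Condition \eqref{eq:flh}, and $\mathcal J_T$ up to $o(1)$, are independent of the potentials and invariant under orientation preserving diffeomorphisms. If $B$ is slowly linked on $\T$, then \eqref{eq:flh} holds and $\HH_{123}(B;\T)=\lim\mathcal J_T$.
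\end{theorem}

\begin{remark}
For ergodic fields, \eqref{eq:flh} says only that the mutual helicities $\int A_j\wedge\beta_i$ vanish, and $\mathcal J_T$ converges whenever the three correlation functions are integrable in time. Terms of this kind are familiar as drifts of iterated integrals along chaotic flows \cite{KM}. Primitives of $A_j(B_i)$ along field lines also occur in \cite{Akh}.
\end{remark}

\begin{remark}
On unlinked handlebodies one can choose $A_j=0$ on $\T_i$ for $i\ne j$. The Green--Kubo terms then vanish, leaving the Massey product integral of \cite{Berger}. They also vanish in a compactly supported version of the example in \cite{HM}. There the $A_j$ are the components of $h^{-1}dh$, where $h:\R^3\to SU(2)$ has degree one and is constant outside a ball, and all three domains equal that ball. The Maurer--Cartan equation gives $A_j\wedge dA_i=0$ for $i\neq j$. So \eqref{eq:formula} identifies the nonzero integral of Hornig and Mayer, up to sign, with a mean asymptotic Milnor invariant.
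\end{remark}

The topological input to Theorem \ref{th:main} is a quantitative form of the additivity of the first nonvanishing Milnor invariants (compare \cite{Kru}). For a set $S$ of $d+1\ge2$ indices, let $u_S$ be the maximum of $|\mu_J|^{1/d}$ over the orderings $J$ of $S$. Let $N_S$ be the maximum of $u_{S'}$ over $S'\subsetneq S$, with $N_S=0$ if $d=1$.

\begin{klemma}
Let $\gamma,\gamma',\gamma''$ be based links which differ only in the $k$-th component, and let $\gamma_k=\gamma_k'\cdot\gamma_k''$. If $S\ni k$ has $d+1$ elements and $J$ is an ordering of $S$, then
\[
|\mu_J(\gamma)-\mu_J(\gamma')-\mu_J(\gamma'')|\le c_d\bigl(N_S(\gamma')+N_S(\gamma'')\bigr)^d,
\]
where $c_d$ depends only on $d$.
\end{klemma}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:main2}}\label{sec:3}

\subsection{Helicity of order \texorpdfstring{$n$}{n}}
We use Wiener's ergodic theorem in the following form.

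\begin{theorem}[\cite{Wiener}, {\cite[Chapter 6]{Krengel}}]\label{th:wiener}
Let $\Z^n$ act on a finite measure space preserving the measure, and let $f\in L^r$ with $1<r<\infty$. The averages $M_mf$ of the translates of $f$ over $\{0,\dots,m-1\}^n$ converge almost everywhere, and $\|\sup_m|M_mf|\,\|_r\le c(n,r)\|f\|_r$.
\end{theorem}

Fix compatible systems $\sigma,\sigma'$. An \emph{elementary arc} of $x_i$ is an orbit segment $\{\Phi^i_tx_i\}_{a\le t\le b}$ with $b-a\le1$, or one of the paths $\sigma_i(\Phi^i_ax_i)^{\pm1}$, $\sigma_i'(\Phi^i_ax_i)^{\pm1}$. The times $a,b$ are not allowed to depend on $x$. The next lemma is proved in Section \ref{sec:4}.

\begin{lemma}\label{lem:moments}
For each $i$ let $\gamma_i$ be a loop at $p_i$ made of at most $M$ elementary arcs of $x_i$. Then $\gamma$ is a based link for almost every $x$, and $\|u_S(\gamma)\|_{L^q(\T)}\le c_qM^4$ for all $S$ and $1\le q<\infty$. The constant $c_q$ does not depend on the times defining the arcs.
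\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}$(i)$ and $(ii)$]
We treat $\mu_J$ as an almost additive function of a box of times, in the spirit of Derriennic \cite{Der}, and control the errors by dyadic chaining. All norms are taken on $\Omega$.

\smallskip\noindent\emph{Step 1: exponents.}
Interpolate between \eqref{eq:slow} and the bound $cT^4$ in $L^{2n}$ given by Lemma \ref{lem:moments}. For $q>n-1$ close to $n-1$, this gives \eqref{eq:slow} in $L^q$ with an exponent still below $n/(n-1)$. Since $1+1/q<n/(n-1)$, we may increase the exponent and assume
\begin{equation}\label{eq:exp}
\|N(\gamma(\cdot,2^k))\|_q\le c\,2^{k\kappa},\qquad q>n-1,\qquad 1+\frac1q<\kappa<\frac n{n-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: boxes.}
Fix shifts $s^-,s^+\in[0,1)^n$. No constant below depends on them. Let $|S|=d+1$ and let $J$ be an ordering of $S$.

A \emph{marked box} is a product $P=\prod_{i\in S}[a_i,b_i]$, with integers $a_i<b_i$, each face of which is declared plain or marked. It defines a link indexed by $S$. The $i$-th component is the orbit of $x_i$ from time $a_i$ to time $b_i$, closed up by $\sigma_i$, with one modification: at a marked face we use $\sigma_i'$ instead of $\sigma_i$, and the time $a_i+s_i^-$ or $b_i+s_i^+$ instead of $a_i$ or $b_i$. We write $\mu_J(P)$, $u_S(P)$, $N_S(P)$ for the resulting functions of $x$. An integer translation of $P$ composes them with an element of the action $\Phi$, and so preserves their norms.

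Cut $P$ in two by a hyperplane $t_i=\text{integer}$, and declare the new faces plain. Up to cancelling a short path against its inverse, this writes the $i$-th loop as a product of two loops. So the Key Lemma applies to such cuts.

A \emph{dyadic cube} is a cube $2^j(z+[0,1]^S)$ with $j\geq0$, $z\in\Z^S$ and plain faces. If $j\ge1$, its \emph{children} are the dyadic cubes of side $2^{j-1}$ inside it. Let $u_S^*(C)$ and $N_S^*(C)$ be the maxima of $u_S$ and $N_S$ over all marked boxes contained in the dyadic cube $C$. Put
\[
G(C)=\begin{cases}u^*_S(C)^d&\text{if $C$ has side }1,\\ N_S^*(C)^d&\text{otherwise.}\end{cases}
\]

Let $P\subset[0,2^k]^S$ be a marked box, and consider the dyadic cubes $C\subset[0,2^k]^S$ whose interiors meet $P$. The box $P\cap C$ inherits the markings of its faces lying in $\partial P$; its other faces are plain. Define
\[
D(P\cap C)=\mu_J(P\cap C)-\sum_{C'}\mu_J(P\cap C'),
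\]
where $C'$ runs over the children of $C$ whose interiors meet $P$. For a unit cube this sum is empty. Telescoping, and using the Key Lemma fewer than $2^{d+1}$ times for each cube, we get
\begin{equation}\label{eq:tele}
\mu_J(P)=\sum_CD(P\cap C),\qquad |D(P\cap C)|\le c\,G(C).
\end{equation}
Call $C$ \emph{inner} if it lies in the interior of $P$, and a \emph{boundary cube} of $P$ otherwise. For an inner cube $P\cap C=C$, with plain faces.

\smallskip\noindent\emph{Step 3: boundary cubes.}
Suppose that functions $F(C)\ge0$ satisfy $\|F(C)\|_{q/d}\le c\,2^{j\kappa d}$ for all dyadic cubes $C$ of side $2^j$. We claim that
\begin{equation}\label{eq:slab}
\Bigl\|\max_{P\subset[0,2^k]^S}\ \sum_{C\text{ boundary cube of }P}F(C)\Bigr\|_{q/d}\le c\,2^{k\kappa d}.
\end{equation}
Fix $j$ and let $m=2^{k-j}$. A \emph{layer} is the set of the $m^d$ dyadic cubes of side $2^j$ in $[0,2^k]^S$ that have a prescribed interval in one coordinate. There are $(d+1)m$ layers, and the boundary cubes of side $2^j$ of any $P$ lie in at most $4(d+1)$ of them. The sum of $F$ over one layer has norm at most $c\,m^d2^{j\kappa d}$. Hence its maximum over all layers has norm at most
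\[
c\,m^{d/q}\,m^d\,2^{j\kappa d}=c\,2^{k\kappa d}\,m^{-d(\kappa-1-1/q)}.
\]
Since $\kappa>1+1/q$, summing over $0\le j\le k$ proves \eqref{eq:slab}.

\smallskip\noindent\emph{Step 4: a maximal bound for the lower orders.}
We prove by induction on $|S|$ that, for dyadic cubes $C$ of side $2^j$,
\begin{align}
\|G(C)\|_{q/d}&\le c\,2^{j\kappa d}&&\text{if }|S|\le n,\label{eq:G}\\
\|u_S^*(C)\|_q&\le c\,2^{j\kappa}&&\text{if }|S|\le n-1.\label{eq:max}
\end{align}
For $j=0$, \eqref{eq:G} follows from Lemma \ref{lem:moments}. For $j\ge1$ it follows from \eqref{eq:max} for the proper subsets of $S$, and is trivial if $|S|=2$.

Now let $|S|\le n-1$. In \eqref{eq:tele}, the terms belonging to inner cubes telescope to the sum of $\mu_J(C')$ over the maximal inner cubes $C'$. Each of these is a child of a boundary cube. Therefore
\[
|\mu_J(P)|\le c\sum_{C\text{ boundary cube of }P}F(C),\qquad F(C)=G(C)+\sum_{C'\text{ child of }C}|\mu_J(C')|.
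\]
By \eqref{eq:G} and \eqref{eq:exp}, $F$ satisfies the hypothesis of Step 3. Then \eqref{eq:slab} gives \eqref{eq:max}, and the induction is complete.

\smallskip\noindent\emph{Step 5: convergence.}
Take $J=12\dots n$, and put $r=q/(n-1)>1$ and $\varepsilon=n-\kappa(n-1)>0$. Let $D_j$ be the function $D$ of the plain cube $[0,2^j]^n$. By \eqref{eq:tele} and \eqref{eq:G},
\[
\|D_j\|_r\le c\,2^{j(n-\varepsilon)}.
\]
For an integer $T\ge1$, let $P_T$ be $[0,T]^n$ with all faces marked. Write
\[
\mu_J(P_T)=\sum_{C\subset[0,T]^n}D(C)+E_T,
\]
where the sum is over plain dyadic cubes. By \eqref{eq:tele}, only boundary cubes contribute to $E_T$, each by at most $cG(C)$. So \eqref{eq:slab} and \eqref{eq:G} give
\[
\Bigl\|\max_{T\le2^k}|E_T|\Bigr\|_r\le c\,2^{k(n-\varepsilon)}.
\]
After division by $2^{kn}$ these bounds are summable in $k$. Hence $T^{-n}E_T\to0$ almost everywhere and in $L^r$.

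Let $M^{(j)}_m$ denote the ergodic averages of the action $z\mapsto\Phi_{2^jz}$, and let $m_j=\lfloor T/2^j\rfloor$. Then
\[
T^{-n}\sum_{C\subset[0,T]^n}D(C)=\sum_{2^j\le T}\Bigl(\frac{m_j}T\Bigr)^nM^{(j)}_{m_j}D_j .
\]
By Theorem \ref{th:wiener}, the $j$-th term converges almost everywhere, and is dominated by a function independent of $T$ whose $L^r$-norm is at most $c\,2^{-j\varepsilon}$. By dominated convergence,
\begin{equation}\label{eq:limit}
T^{-n}\mu_J(P_T)\longrightarrow\bar m_B:=\sum_{j\ge0}2^{-jn}\lim_{m\to\infty}M^{(j)}_mD_j
\end{equation}
almost everywhere and in $L^r$. The limit involves neither $\sigma'$ nor $s^\pm$, and the convergence in $L^r$ is uniform in $s^\pm$.

Take $\sigma'=\sigma$. The choice $s^\pm=0$ gives convergence along integers. The choice $s^-=0$, $s^+=(s,\dots,s)$ gives convergence in $L^r$ along all real times $T+s$. The choice $s^-=s^+=t$ gives $\bar m_B\circ\Phi_t=\bar m_B$ for $t\in[0,1)^n$, hence for all $t$. This proves $(i)$.

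\smallskip\noindent\emph{Step 6: invariance.}
Take $s^\pm=0$ and any $\sigma'$ compatible with $\sigma$. By \eqref{eq:max}, $B$ is slowly linked with respect to $\sigma'$. By \eqref{eq:limit}, the limit is the same. Passing through the straight system, we can compare any two systems with the same $L$.

If $L'>L$, prolong the straight system for $L$ by the segments from $(-L',i,0)$ to $p_i$. This changes no Milnor invariant, and gives a system for $L'$ whose sets $Z_i$ are those segments. So the choice of $L$ is immaterial.

Finally, $g$ is smoothly isotopic to the identity. Cutting off the isotopy, we may assume that it has compact support, without changing $g$ near $\bigcup\T_i$. Choose $L$ so that this support lies in $\{\xi_1>-L\}$. Then $g$ carries the straight system for $B$ to a system of short paths for $g_*B$, and the isotopy is a homotopy through based links between the corresponding closed up orbits. This proves $(ii)$. Part $(iii)$ is proved in the appendix.
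\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unlinked}]
Join each $p_i$ to $\T_i$ by an arc, so that the unions $Z_i$ of arc and handlebody are pairwise disjoint and miss the other half-planes $V_j$. Covering $\T_i$ by finitely many charts, we find paths $\sigma_i(x)\subset Z_i$ that satisfy Definition \ref{def:short}.

For loops in the $Z_i$ we have $N=0$, so $B$ is slowly linked and $\mu_{1\dots n}=\bar\mu_{1\dots n}$. By the Key Lemma, $\mu_{1\dots n}$ is a homomorphism on each $\pi_1(Z_i)$. It is therefore a multilinear function $\mathsf M$ of the homology classes of the loops.

Apply Birkhoff's theorem to closed forms representing a basis of $H^1(\T_i)$. It shows that the class of the closed up orbit of $x_i$, divided by $T$, converges almost everywhere to a class $h_i(x_i)$, the asymptotic cycle \cite{Sch}. It also shows that $\int h_i\,d\nu_i=[\beta_i]$. Closing paths of bounded length do not affect the limit. Thus $\bar m_B=\mathsf M(h_1,\dots,h_n)$ and $\HH_{1\dots n}(B;\T)=\mathsf M([\beta_1],\dots,[\beta_n])$.
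\end{proof}

\subsection{The integral formula in order three}

\begin{proof}[Proof of Theorem \ref{th:main2}]
We first compute the mean exactly in a special gauge, and then change the gauge. With $e_3=\partial/\partial\xi_3$, define
\[
a_j^+(v)|_\xi=\int_0^\infty\beta_j(v,e_3)|_{\xi+ue_3}\,du,\qquad
a_j^-(v)|_\xi=-\int_{-\infty}^0\beta_j(v,e_3)|_{\xi+ue_3}\,du.
\]
These $1$-forms are bounded, and Cartan's formula gives $da_j^\pm=\beta_j$. Also $a_j^\pm(e_3)=0$, so $a_1^+\wedge a_2^+\wedge a_3^-=0$. The form $a_2^+\wedge a_3^-$ has compact support.

Two bounded primitives of $\beta_j$ differ by $df$ with $f$ Lipschitz. By the theorems of Rademacher and Fubini, $df$ integrates to the increment of $f$ along almost every orbit of $B_i$. So \eqref{eq:flh} holds for one bounded primitive if and only if it holds for all. Write $\mathsf S_Ta=\int_0^Ta(B_i)\circ\Phi^i_t\,dt$. Under \eqref{eq:flh}, bounded convergence gives
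\begin{equation}\label{eq:small}
\|\mathsf S_Ta\|_{L^1(\T_i)}=o(T)\quad\text{for every bounded primitive $a$ of $\beta_j$, }j\ne i.
\end{equation}

\smallskip\noindent\emph{Counting crossings.}
Project along $e_3$. A crossing has the sign $\epsilon$ of $\det(\text{upper tangent},\text{lower tangent},e_3)$. Let $\zeta$ be a piecewise smooth arc at a positive distance from $V_j$, and let $w$ be a bounded Borel function of its parameter $s$. We claim that
\begin{equation}\label{eq:cross}
\int_{\T_j}\ \sum_{\zeta\text{ under }\gamma_j(y,T)}\epsilon\,w\ d\nu_j(y)=T\int_\zeta w\,a_j^+ ,
\end{equation}
and that the same holds with ``over'' and $a_j^-$.

The crossings of $\zeta$ under the orbit of $y$ are the preimages of $y$ under
\[
(s,u,t)\mapsto\Phi^j_{-t}(\zeta(s)+ue_3),\qquad u>0,\quad0<t<T.
\]
By the area formula and the invariance of $\nu_j$, they contribute $T\iint w(s)\,\beta_j(\zeta'(s),e_3)\,du\,ds$, which is the right side of \eqref{eq:cross}. The crossings under $\sigma_j(y)$ are the preimages of $y$ under
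\[
(s,u,t)\mapsto p_j+t^{-1}(\zeta(s)+ue_3-p_j),
\]
where only values of $t\le1$ bounded away from $0$ occur. So their number is integrable as well. The two short paths contribute opposite amounts, because $\Phi^j_T$ preserves $\nu_j$. This proves \eqref{eq:cross}, and the other case is identical.

The same argument bounds the mean number of crossings by $c(1+T)\operatorname{length}(\zeta)$, which justifies the use of Fubini's theorem below. Sard's theorem, applied to the same maps, shows that almost every $\gamma(x,T)$ is generic in the sense of Section \ref{sec:4}.

Write $\int_\gamma ab$ for the iterated integral in which $a$ is evaluated before $b$. Each of the three sums in the crossing formula \eqref{eq:mu123} below runs over ordered pairs of crossings along one component. Fix that component, and integrate over the other two using \eqref{eq:cross}. With $\gamma_i=\gamma_i(x_i,T)$ we obtain
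\[
\frac1{T^2}\int_\T\mu_{123}\,d\nu=\int_{\T_3}\!\int_{\gamma_3}\!a_1^+a_2^+\,d\nu_3+\int_{\T_1}\!\int_{\gamma_1}\!a_2^+a_3^-\,d\nu_1-\int_{\T_2}\!\int_{\gamma_2}\!a_1^+a_3^-\,d\nu_2 .
\]
Deleting the short paths changes $\int_{\gamma_i}ab$ by $O(1+|\mathsf S_Ta|+|\mathsf S_Tb|)$. What remains has integral $TK_i^T(a,b)$, by invariance of $\nu_i$. So \eqref{eq:small} yields
\begin{equation}\label{eq:axial}
T^{-3}\int_\T\mu_{123}\,d\nu=\mathcal J_T(a_1^+,a_2^+,a_3^-)+o(1),
\end{equation}
where $\mathcal J_T(a_1,a_2,a_3)$ is the expression $\mathcal J_T$ with $a_j$ in place of $A_j$.

\smallskip\noindent\emph{Changing the gauge.}
Let $f$ be Lipschitz, and let $a$ be a bounded primitive of $\beta_j$ with $j\neq i$. Integrating $df$ along orbits gives
\begin{align*}
K_i^T(df,a)&=\int f\,a\wedge\beta_i-\frac1T\int_{\T_i}f\;\mathsf S_Ta\,d\nu_i,\\
K_i^T(a,df)&=-\int f\,a\wedge\beta_i+\frac1T\int_{\T_i}(f\circ\Phi^i_T)\;\mathsf S_Ta\,d\nu_i .
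\end{align*}
In both lines the last term is $o(1)$ by \eqref{eq:small}. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and replace $a_i$ by $a_i+df$. In each of the three cases, the Green--Kubo part of $\mathcal J_T$ changes by
\[
\int f\,(a_j\wedge\beta_k-a_k\wedge\beta_j)+o(1).
\]
If $a_j\wedge a_k$ has compact support, the triple product integral changes by
\[
\int df\wedge a_j\wedge a_k=-\int f\,d(a_j\wedge a_k)=\int f\,(a_j\wedge\beta_k-a_k\wedge\beta_j).
\]
The Leibniz rule used here holds for bounded forms with bounded differentials, by mollification. So $\mathcal J_T$ changes by $o(1)$.

Now replace $a_1^+$ by $A_1$, then $a_2^+$ by $A_2$, then $a_3^-$ by $A_3$. The support condition holds at each stage, and \eqref{eq:axial} becomes \eqref{eq:formula}. Independence of the potentials follows. Pushing forward the $B_i$, $\nu_i$ and $A_i$ by an orientation preserving diffeomorphism changes neither \eqref{eq:flh} nor $\mathcal J_T$.

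Finally, suppose that $B$ is slowly linked on $\T$. Formula \eqref{eq:cross}, which did not use \eqref{eq:flh}, gives
\[
\int_{\T_j}\lk(\gamma_i,\gamma_j)\,d\nu_j=T\bigl(\mathsf S_Ta_j^++O(1)\bigr).
\]
By \eqref{eq:slow}, $\|\mathsf S_Ta_j^+\|_2=o(T)$ along powers of two. Birkhoff's theorem then gives \eqref{eq:flh}, and Theorem \ref{th:main}$(i)$ identifies the limit of \eqref{eq:formula} with $\HH_{123}(B;\T)$.
\end{proof}

\section{Milnor invariants of products of loops}\label{sec:4}

\subsection{Background on the Magnus expansion}
We recall how $\mu_J$ is computed from a diagram \cite{Mil54,HL}. Let $\mathcal R$ be the ring of integer polynomials in noncommuting variables $X_1,\dots,X_n$, modulo the monomials with a repeated letter. The ideal $\mathfrak a_i$ generated by $X_i$ satisfies $\mathfrak a_i^2=0$.

Call a based link \emph{generic} if the projections of distinct components meet transversally, at finitely many pairs of parameter values and away from corners, and if no point lies on the projections of three components. Send the initial meridian of $\gamma_i$ to $1+X_i$. Let $W_i(t)\in\mathcal R/\mathfrak a_i$ be the image of the part of the longitude of $\gamma_i$ up to time $t$. The Wirtinger meridian at time $t$ then goes to $1+Q_i(t)$, where
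\[
Q_i(t)=W_i(t)^{-1}X_iW_i(t).
\]
This is well defined because $\mathfrak a_i^2=0$. We have $W_i(0)=1$, and $W_i$ changes only where $\gamma_i$ passes under some $\gamma_j$ with $j\ne i$. At such a crossing, of sign $\epsilon$,
\begin{equation}\label{eq:rec}
W_i\longmapsto W_i\,(1+\epsilon\,Q_j)\pmod{\mathfrak a_i},
\end{equation}
with $Q_j$ evaluated on the upper strand. Self-crossings play no role, again because $\mathfrak a_i^2=0$. These rules determine all the $W_i$ by induction on the degree. The invariant $\mu_{j_1\dots j_di}$ is the coefficient of $X_{j_1}\cdots X_{j_d}$ in the final value of $W_i$.

We need two consequences; compare the tree formulas of \cite{KP}. Let $\operatorname{cr}$ be the number of crossings between distinct components. By induction on $d$, every coefficient of degree $d$ in $W_i(t)$ is $O(\operatorname{cr}^d)$. Hence
\begin{equation}\label{eq:cr}
u_S\le c\operatorname{cr}.
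\end{equation}
Next, let $\ell_{ij}(t)$ be the signed number of crossings of $\gamma_i$ under $\gamma_j$ before time $t$. Then $Q_i=X_i+\sum_j\ell_{ij}(X_iX_j-X_jX_i)+\cdots$, and \eqref{eq:rec} gives
\begin{equation}\label{eq:mu123}
\mu_{123}=\sum_{\gamma_3\text{ under }\gamma_2}\epsilon\,\ell_{31}+\sum_{\gamma_1\text{ over }\gamma_3}\epsilon\,\ell_{12}-\sum_{\gamma_2\text{ over }\gamma_3}\epsilon\,\ell_{21}.
\end{equation}
In each sum, $\ell_{ij}$ is evaluated at the time when $\gamma_i$ reaches the crossing.

\subsection{Proof of Key Lemma}
Discard the components outside $S$, and perturb the rest so that all three links are generic. Primes will refer to $\gamma'$ and $\gamma''$. For $i\ne k$ write $W_i=W_i^0+W_i^1$ and $Q_i=Q_i^0+Q_i^1$, where the first terms do not contain $X_k$ and the second terms lie in $\mathfrak a_k$. The first terms are those of the link with its $k$-th component deleted, so they are the same for $\gamma$, $\gamma'$ and $\gamma''$.

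By \eqref{eq:rec}, $W_k$ is a product of factors $1+\epsilon Q_j^0$. Let $U'$ and $U''$ be the final values of $W_k'$ and $W_k''$. Then $W_k=W_k'$ along $\gamma'_k$, and $W_k=U'W_k''$ along $\gamma_k''$. In particular,
\begin{equation}\label{eq:prod1}
\text{the final value of $W_k$ is }U'U''.
\end{equation}
Let $\psi$ be the endomorphism of $\mathcal R$ which fixes $X_j$ for $j\ne k$ and sends $X_k$ to $U'^{-1}X_kU'$. It is well defined and preserves every $\mathfrak a_j$. We have $Q_k=Q_k'$ along $\gamma_k'$, and $Q_k=\psi(Q_k'')$ along $\gamma_k''$.

For $i\ne k$, the jump of $W_i^1$ modulo $\mathfrak a_i$ is
\[
\epsilon\,W_i^0Q_k\quad\text{under }\gamma_k,\qquad\qquad
\epsilon\,(W_i^1Q_j^0+W_i^0Q_j^1)\quad\text{under }\gamma_j,\ j\ne k,
\]
where
\[
Q_j^1=(W_j^0)^{-1}X_jW_j^1-(W_j^0)^{-1}W_j^1Q_j^0 .
\]
This is a linear system for the functions $W_i^1$, with source terms $\epsilon W_i^0Q_k$. Its coefficients do not contain $X_k$, so they are fixed by $\psi$, and they are the same for the three links. The solution is unique, by induction on the degree. The sources for $\gamma$ are those for $\gamma'$ together with the images under $\psi$ of those for $\gamma''$. Therefore
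\begin{equation}\label{eq:prod2}
W_i^1=(W_i^1)'+\psi\bigl((W_i^1)''\bigr)\pmod{\mathfrak a_i}.
\end{equation}

Now take the coefficient which defines $\mu_J$, in \eqref{eq:prod1} if $J$ ends with $k$, and in \eqref{eq:prod2} if $J$ ends with $i\ne k$. The result is $\mu_J(\gamma')+\mu_J(\gamma'')$ plus a bounded number of products. The factors of each product are coefficients of $U'$, $U'^{-1}$, $U''$ or the final value of $W_i''$, whose degrees lie between $1$ and $d-1$ and add up to $d$. A coefficient of $U'^{-1}$ is a homogeneous polynomial in coefficients of $U'$. So a factor of degree $e\le d-1$ is at most $c\,(N_S(\gamma')+N_S(\gamma''))^e$ in absolute value, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:moments}}
Let $\delta(x)$ be the minimum of $1$ and the distances between the sets $\gamma_i\cup V_i$. We first show that
\begin{equation}\label{eq:close}
\nu\{\delta<\eta\}\le cM^2\eta\qquad(\eta>0).
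\end{equation}
It suffices to treat small $\eta$. Elementary arcs of $x_i$ stay away from $V_j$ for $j\ne i$, so only distances between arcs matter.

For an elementary arc of $x_i$, let $\pi_i(z)$ be the measure of the set of $x_i$ for which the arc meets the ball of radius $3\eta$ about $z$. An orbit segment which meets this ball, once prolonged by one unit of time, spends time at least $c\eta$ in the doubled ball. Invariance of $\nu_i$ then gives $\pi_i(z)\le c\eta^2$. If $z$ is at a fixed distance from $Z_i$, a short path which meets the ball has length at least $\eta$ in the doubled ball. Definition \ref{def:short}(b) then gives the same bound.

The sets $Z_i$ are disjoint and compact. So for elementary arcs of $x_i$ and $x_j$ with $i\neq j$, we have $\min(\pi_i(z),\pi_j(z))\le c\eta^2$ for every $z$. Arcs have bounded length, so $\sum_{z\in\eta\Z^3}\pi_i(z)\le c/\eta$. The set where the two arcs come within $\eta$ of each other thus has measure at most
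\[
c\sum_{z\in\eta\Z^3}\pi_i(z)\pi_j(z)\le c\eta.
\]
Summing over pairs of arcs proves \eqref{eq:close}. In particular $\delta>0$ almost everywhere, so $\gamma$ is almost always a based link.

Next we use polynomial approximation, as in Yomdin's work \cite{Yom}. Fix an integer $l\ge4q$. The loops consist of $O(M)$ smooth arcs with bounded derivatives of order $l+1$. Divide each arc into $O(\delta^{-1/l})$ pieces, and replace each piece by its interpolating polynomial of degree $l$ at equally spaced nodes, including the endpoints. With a suitable constant the error is less than $\delta/3$, so the linear homotopy passes through based links.

Perturb the polynomials to make the link generic. By B\'ezout's theorem, the projections of two pieces cross at most $l^2$ times. Now \eqref{eq:cr} gives
\[
u_S(\gamma)\le c\,M^2\delta^{-2/l}.
\]
Since $2q/l\le1/2$, \eqref{eq:close} gives $\int\delta^{-2q/l}\,d\nu\le cM^2$. Hence $\|u_S(\gamma)\|_q\le c_qM^{2+2/q}\le c_qM^4$. \qed

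\section*{Appendix: Proof of Theorem \ref{th:main}$(iii)$}

Embed the thickened torus $\Sigma=(\R/\Z)^2\times[0,1]$ in $\R^3$, with coordinates $(\theta,\varphi,r)$. On $\Sigma$ let
\[
\nu_3=d\theta\,d\varphi\,dr,\qquad B_3=\partial_\theta+\omega(r)\chi(\theta)\,\partial_\varphi,
\]
where $\chi$ is smooth, vanishes for $|\theta|\le1/4$, and has integral $1$. Orbits return to $\{\theta=0\}$ after time $1$, rotated by $\omega(r)$.

Consider the four \emph{windows}
\[
R_a=\{0\}\times[\tfrac a4,\tfrac a4+\tfrac18]\times[0,1],\qquad a=0,1,2,3.
\]
Coorient $R_0,R_1$ by $\partial_\theta$, and $R_2,R_3$ by $-\partial_\theta$. Prolong the windows slightly in $r$ and join them by two bands outside $\Sigma$. This gives disjoint cooriented disks $\Delta_1,\Delta_2$ with $\Delta_1\cap\Sigma=R_0\cup R_2$ and $\Delta_2\cap\Sigma=R_1\cup R_3$.

For $j=1,2$ let $\T_j\cong S^1\times D^2$ be a thin tube about $\partial\Delta_j$, with a product volume form $\nu_j$, and let $B_j$ be the rotation of period $1$ along $S^1$. Choose the product structure so that its normal frame along the four radial edges is $(\pm\partial_\theta,\partial_\varphi)$, with signs dictated by the orientation. Each orbit of $B_j$ then crosses $\Sigma$ along four radial segments, obtained from the edges by small shifts in $\theta$ and one common small shift in $\varphi$.

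An isotopy supported near the tubes shows that an orbit of $B_1$ and an orbit of $B_2$ bound disjoint disks. An orbit of $B_3$ crosses these disks algebraically once, with the sign of the window, each time it passes through a shifted window, and zero times otherwise.

Let $m_k=2^{k^2}$ and $1\le b<2$. Let $\T_3$ be the closure of the union of the shells
\[
\Sigma_k=\{2^{-k}\le r\le2^{-k}+m_k^{-b}\},\qquad k\ge2.
\]
Put $\omega(r)=\sum_{k\geq2}(8m_k)^{-1}\lambda(2^kr)$, where $\lambda$ is smooth, equals $1$ on $[1,\frac54]$, and is supported in $(\frac34,\frac32)$. Then $\omega$ is smooth, and equals $1/(8m_k)$ on $\Sigma_k$.

Orbits in $\Sigma_k$ have period $8m_k$. For almost every triple of initial points, the third orbit passes $m_k$ times in a row through each window. It therefore represents a conjugate of $y_1^{m_k}y_2^{m_k}y_1^{-m_k}y_2^{-m_k}$ in the free group on the meridians $y_1,y_2$ of the other two orbits. So the three closed orbits have zero linking numbers, and $\bar\mu_{123}=\pm m_k^2$ with a sign independent of $k$. By the Key Lemma, whenever $T$ is a multiple of $8m_k$,
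\[
T^{-3}\mu_{123}(\gamma(x,T))=\pm\,m_k/8\qquad\text{on }\T_1\times\T_2\times\Sigma_k .\tag{A.1}
\]

It remains to estimate the linking numbers. For $j=1,2$ let $\sigma_j$ follow a fixed arc to $\T_j$ and then stay in $\T_j$. Let $\sigma_3$ follow a fixed arc, missing the disks and the tubes, to the annulus $\{\theta=1/2\}$. It then moves inside the annulus, and finally follows $B_3$ for time less than $1$. With disjoint arcs this is a system of short paths, in which $Z_3$ is the union of the third arc and the annulus. For integer $T$ we have $\lk(\gamma_1,\gamma_2)=0$, and on $\T_1\times\T_2\times\Sigma_k$
\[
|\lk(\gamma_j,\gamma_3)|\le c\,T\min(m_k,T),\qquad j=1,2.
\]
Since the sequence $m_k$ is lacunary,
\[
\|N(\gamma(\cdot,T))\|_2^2\le c\,T^2\sum_km_k^{-b}\min(m_k,T)^2\le c\,T^{4-b}.
\]
Thus \eqref{eq:slow} holds with $\kappa=2-b/2$.

Take $b=1$, so that $\kappa=3/2$. By (A.1), the functions $T^{-3}\mu_{123}$ converge almost everywhere along powers of two. The integral of the absolute value of the limit is a positive multiple of $\sum_km_k\cdot m_k^{-1}=\infty$. So there is no limit in $L^1$. \qed

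\medskip
The same construction gives overlapping examples to which Theorem \ref{th:main} applies. For $1<b<2$ the fields above are slowly linked, and $\HH_{123}\ne0$ by (A.1). If instead $\T_3=\Sigma$ and $\omega$ is a badly approximable constant, the orbits of $B_3$ are dense in tori that cross $\T_1$ and $\T_2$. The Denjoy--Koksma inequality then bounds the linking numbers by $O(T\log T)$.

For general $n$, take $n-1$ disks whose windows spell the commutator $[y_1,[y_2,\dots[y_{n-2},y_{n-1}]\dots]]$. Give the windows width $2^{-l}$ for a large $l$, and let $\omega=2^{-l}$. Then $N(\gamma(x,2^k))=0$ for $k\ge l$, and $\bar m_B=\pm2^{-l}$. We do not claim that the exponent $n/(n-1)$ is optimal for $n>3$.

\end{document}
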